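\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Mo}{\mathcal{M}^{\omega}}
\newcommand{\Io}{\mathcal{I}_{\omega}}

\title{Modular Automorphism Groups of Ocneanu Ultraproducts:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi_n$ be a normal faithful state on a von Neumann algebra $M_n$ $(n\in\mathbb{N})$. Ando and Haagerup proved that the modular automorphism group of the state $(\varphi_n)^{\omega}$ on the Ocneanu ultraproduct $(M_n,\varphi_n)^{\omega}$ is the ultraproduct of the groups $\sigma^{\varphi_n}$. We deduce this theorem directly from Ocneanu's definition, in two steps.
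(1) By Chebyshev's inequality, the modular spectral measures of a multiplier sequence lose no mass at $0$.
(2) Consequently, the KMS condition passes to the ultralimit.
The proof does not use the Groh--Raynaud ultraproduct, the theory of standard forms, or Arveson's spectral subspaces.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a short proof of the main theorem of Ando and Haagerup's work \cite{AH} on ultraproducts of von Neumann algebras. The theorem has appeared in several forms, so we first review where it comes from and what its known proofs involve.

Let $\varphi_n$ be a normal faithful state on a von Neumann algebra $M_n$ $(n\in\mathbb{N})$. If the $\varphi_n$ are not traces, the bounded sequences that are null along a free ultrafilter $\omega$ need not form an ideal. Ocneanu \cite[\S5.1]{Oc} therefore restricted attention to the \emph{multipliers} of the null sequences. The quotient of the multipliers by the null sequences is a von Neumann algebra $M^{\omega}$ with a normal faithful state $\varphi^{\omega}$. The theorem in question \cite[Theorem 4.1]{AH} is the formula
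\[
\sigma_t^{\varphi^{\omega}}((x_n)^{\omega})=(\sigma_t^{\varphi_n}(x_n))^{\omega},\qquad t\in\mathbb{R}.
\]
The right-hand side clearly defines a group of automorphisms. The difficulty is that an ultraproduct of continuous flows need not be continuous.

For a constant sequence of algebras, versions of the formula were found earlier by Golodets \cite{Go}, for an auxiliary algebra of his own, and by Raynaud \cite[Theorem 2.1]{Ra}, for a corner of the Groh--Raynaud ultrapower. To turn these into statements about $M^{\omega}$, one must identify those algebras with Ocneanu's, as is done in \cite[\S3]{AH}. The note added in proof to \cite{AH} records that Kirchberg had also obtained the result, up to an identification, in a C$^*$-algebraic setting. For these three works we rely on the account given in \cite{AH}.

The proof of Ando and Haagerup has three stages. They realize $M^{\omega}$ as a corner of the Groh--Raynaud ultraproduct $\prod^{\omega}M_n$ \cite[Theorem 3.7, Proposition 3.15]{AH}. They then determine the commutant and the standard form of $\prod^{\omega}M_n$ \cite[Theorems 3.22 and 3.18]{AH}. Finally, they compare the real orthogonal projections onto the graphs of the Tomita operators, and pass from resolvents to imaginary powers \cite[\S4.1]{AH}.

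Later treatments are model-theoretic. Dabrowski \cite{Da} shows that the modular group satisfies a universal continuity estimate in a weaker norm. He builds an ultraproduct from that norm, and uses \cite{AH} to identify it with $M^{\omega}$. The modular group is shown to be definable in a language of totally bounded elements in \cite{AAGHS}, where the formula above is quoted as a tool. Arulseelan \cite{Ar} extends this approach to weights, and derives a commutation formula from an axiomatization of full left Hilbert algebras.

Our proof rests on the following observation in a single algebra. If a vector has a substantial component in the part of the spectrum of $\Delta_{\varphi}$ near $0$, then it has a substantial component under a projection $p\in M$ with $\varphi(p)$ small (Lemma \ref{lem:chebyshev}). For multipliers, this is ruled out by their definition. Their spectral measures are therefore tight, and tightness allows us to take the ultralimit of the KMS functions. Apart from the spectral theorem and Montel's theorem, we need only the textbook modular theory of a single state.

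The earlier results closest to our tightness statement (Proposition \ref{prop:tight}) are the spectral description of multipliers in \cite[Proposition 4.11]{AH} and its reformulation as equicontinuity by Masuda and Tomatsu \cite[Theorem 1.5]{MT}. Both are deduced from the formula above. Our contribution is a direct proof of tightness, which reverses the order of deduction. The tools are classical. Lemma \ref{lem:uniform} is a form of Ocneanu's $\varepsilon$--$\delta$ description of multipliers. The truncation in Lemma \ref{lem:chebyshev} is the usual device from the theory of uniform integrability. Taking limits in the KMS condition is a familiar method in quantum statistical mechanics (see \cite[\S5.3]{BR}).

In \S\ref{sec:background} we state the definitions and the facts that we quote. In \S\ref{sec:main} we prove the theorem, and then recover the Hilbert space identity that the proof in \cite{AH} gives as a by-product. In \S\ref{sec:wstar} we include a proof of Ocneanu's result that $M^{\omega}$ is a von Neumann algebra, which the statement of the theorem presupposes. Thus no result of \cite{AH} is used.

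\section{Background and Conventions}\label{sec:background}
We fix a free ultrafilter $\omega$ on $\mathbb{N}$. Inner products are linear in the first variable, and $\Ball(A)$ denotes the set of contractions in a C$^*$-algebra $A$. For a state $\varphi$ we put
\[
\|x\|_{\varphi}:=\varphi(x^*x)^{1/2},\qquad \|x\|_{\varphi}^{\sharp}:=\varphi(x^*x+xx^*)^{1/2}.
\]
If $\varphi$ is a normal faithful state on a von Neumann algebra $M$, these norms give complete metrics on $\Ball(M)$ for the strong and the strong$^*$ topology, respectively.

\subsection{Modular Theory and the KMS Condition}
Let $\varphi$ be a normal faithful state on $M$, and let $M$ act on the GNS space $H$ with cyclic vector $\xi$. Let $\Delta$ and $J$ be the modular operator and the modular conjugation. The operator $\Delta$ is positive, self-adjoint and injective, so its spectral measure lives on $(0,\infty)$. By construction, $M\xi$ is a core for $\Delta^{1/2}$. For $x\in M$ and $t\in\mathbb{R}$ we have
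\begin{equation}\label{eq:modular}
\Delta^{1/2}x\xi=Jx^*\xi,\qquad J\Delta J=\Delta^{-1},\qquad \sigma_t^{\varphi}(x)\xi=\Delta^{it}x\xi .
\end{equation}
Put $\mathbb{S}:=\{z\in\mathbb{C};\ 0\le \operatorname{Im}z\le 1\}$. We use Takesaki's characterization of the modular group by the KMS condition.

\begin{theorem}[{\cite[Theorem VIII.1.2]{Ta}}]\label{thm:kms}
Let $\psi$ be a normal faithful state on a von Neumann algebra $N$. Let $(\alpha_t)_{t\in\mathbb{R}}$ be a pointwise strongly continuous one-parameter group of $\psi$-preserving $*$-automorphisms of $N$. Suppose that for all $x,y\in N$ there is a bounded continuous function $F$ on $\mathbb{S}$, holomorphic in the interior, such that
\[
F(t)=\psi(\alpha_t(x)y),\qquad F(t+i)=\psi(y\alpha_t(x)),\qquad t\in\mathbb{R}.
\]
Then $\alpha_t=\sigma_t^{\psi}$ for all $t\in\mathbb{R}$.
\end{theorem}

\subsection{Ocneanu's Construction}
Let $\varphi_n$ be a normal faithful state on a von Neumann algebra $M_n$ $(n\in\mathbb{N})$, with associated objects $H_n,\xi_n,\Delta_n,J_n$. Let $\ell^{\infty}$ be the C$^*$-algebra of bounded sequences in $\prod_nM_n$, and set
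\begin{align*}
\Io&:=\Big\{(a_n)_n\in\ell^{\infty};\ \lim_{n\to\omega}\|a_n\|_{\varphi_n}^{\sharp}=0\Big\},\\
\Mo&:=\{x\in\ell^{\infty};\ x\Io\subset\Io,\ \Io x\subset\Io\}.
\end{align*}
The set $\Mo$ of multipliers is a unital C$^*$-algebra containing $\Io$ as a closed ideal. The \emph{Ocneanu ultraproduct} is the quotient $M^{\omega}=(M_n,\varphi_n)^{\omega}:=\Mo/\Io$. We write $(x_n)^{\omega}$ for the class of $(x_n)_n$, and define a state on $M^{\omega}$ by
\[
\varphi^{\omega}((x_n)^{\omega}):=\lim_{n\to\omega}\varphi_n(x_n).
\]

\begin{proposition}[{cf.\ \cite[\S5.1]{Oc}}]\label{prop:wstar}
$M^{\omega}$ is a {\rm W}$^*$-algebra, and $\varphi^{\omega}$ is normal and faithful.
\end{proposition}

A proof is given in \S\ref{sec:wstar}.

\section{Modular Theory for the Ocneanu Ultraproduct}\label{sec:main}

\begin{theorem}[Ando--Haagerup]\label{thm:main}
Let $(M_n,\varphi_n)_n$ be any sequence of von Neumann algebras with normal faithful states. If $(x_n)_n\in\Mo$ and $t\in\mathbb{R}$, then $(\sigma_t^{\varphi_n}(x_n))_n\in\Mo$ and
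\[
\sigma_t^{\varphi^{\omega}}((x_n)^{\omega})=(\sigma_t^{\varphi_n}(x_n))^{\omega}.
\]
In particular, the ultraproduct of the modular groups is a continuous flow on $M^{\omega}$.
\end{theorem}

\subsection{Tightness of Spectral Measures}
The first lemma puts the definition of a multiplier in uniform terms.

\begin{lemma}\label{lem:uniform}
Let $(x_n)_n\in\Mo$ and $\varepsilon>0$. There are $\delta>0$ and $W\in\omega$ such that, for all $n\in W$ and $a\in\Ball(M_n)$,
\[
\|a\|_{\varphi_n}\le\delta\ \Longrightarrow\ \|ax_n\|_{\varphi_n}\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $B_n:=\{a\in\Ball(M_n);\ \|ax_n\|_{\varphi_n}>\varepsilon\}$ and $d_n:=\inf_{a\in B_n}\|a\|_{\varphi_n}$, with $d_n:=1$ if $B_n$ is empty. If $d:=\lim_{n\to\omega}d_n>0$, then $\delta:=d/2$ and $W:=\{n;\ d_n>\delta\}$ have the required property.

Suppose that $d=0$. Then $\{n;\ B_n\neq\emptyset\}\in\omega$. For these $n$ choose $a_n\in B_n$ with $\|a_n\|_{\varphi_n}\le d_n+1/n$, and put $a_n:=0$ for the other $n$. Then $(|a_n|)_n\in\Io$, so $\|a_nx_n\|_{\varphi_n}=\||a_n|x_n\|_{\varphi_n}\to0$ along $\omega$. This contradicts $a_n\in B_n$.
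\end{proof}

The second lemma is the key estimate. It concerns a single algebra.

\begin{lemma}\label{lem:chebyshev}
Let $\varphi$ be a normal faithful state on $M$, let $\zeta\in H$, and let $\varepsilon,\delta>0$. Suppose that $\|p\zeta\|\le\varepsilon$ for every projection $p\in M$ with $\|p\|_{\varphi}\le\delta$. Then
\[
\|1_{(0,r)}(\Delta)\zeta\|\le\varepsilon+\frac{\sqrt{r}}{\delta}\|\zeta\|,\qquad r>0.
\]
\end{lemma}

\begin{proof}
Let $0\ne y\in M$, and put $c:=\|y^*\|_{\varphi}/\delta$ and $p:=1_{(c^2,\infty)}(yy^*)$. Since $c^2p\le yy^*$, we have $\|p\|_{\varphi}\le\delta$. Also $\|(1-p)y\|\le c$. Hence
\[
|\ip{y\xi}{\zeta}|\le|\ip{y\xi}{p\zeta}|+|\ip{(1-p)y\xi}{\zeta}|\le\varepsilon\|y\xi\|+c\|\zeta\|.
\]
As $\|y^*\|_{\varphi}=\|\Delta^{1/2}y\xi\|$, this says that
\[
|\ip{\eta}{\zeta}|\le\varepsilon\|\eta\|+\delta^{-1}\|\Delta^{1/2}\eta\|\,\|\zeta\|
\]
for all $\eta\in M\xi$. Since $M\xi$ is a core, the inequality holds for all $\eta\in\dom(\Delta^{1/2})$. Apply it to $\eta:=1_{(0,r)}(\Delta)\zeta$, which satisfies $\ip{\eta}{\zeta}=\|\eta\|^2$ and $\|\Delta^{1/2}\eta\|\le\sqrt{r}\,\|\eta\|$.
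\end{proof}

\begin{proposition}\label{prop:tight}
For every $(x_n)_n\in\Mo$,
\[
\lim_{r\to0}\ \lim_{n\to\omega}\|1_{(0,r)}(\Delta_n)x_n\xi_n\|=0.
\]
\end{proposition}

\begin{proof}
Given $\varepsilon>0$, take $\delta$ and $W$ from Lemma \ref{lem:uniform}. For $n\in W$, Lemma \ref{lem:chebyshev} applies to $\zeta=x_n\xi_n$. So the inner limit is at most $\varepsilon+\delta^{-1}\sqrt{r}\sup_n\|x_n\|$, which is less than $2\varepsilon$ for small $r$.
\end{proof}

\subsection{The Ultralimit of the KMS Functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The automorphism $(x_n)_n\mapsto(\sigma_t^{\varphi_n}(x_n))_n$ of $\ell^{\infty}$ maps $\Io$ onto itself, and hence maps $\Mo$ onto itself. Therefore
\[
\alpha_t((x_n)^{\omega}):=(\sigma_t^{\varphi_n}(x_n))^{\omega}
\]
defines a one-parameter group of $\varphi^{\omega}$-preserving $*$-automorphisms of $M^{\omega}$. We verify the remaining hypotheses of Theorem \ref{thm:kms}.

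Let $x=(x_n)^{\omega}$ and $y=(y_n)^{\omega}$. After scaling, we may assume that all $x_n$ and $y_n$ are contractions. Define complex measures on $(0,\infty)$ by
\[
\nu_n(B):=\ip{1_B(\Delta_n)y_n\xi_n}{x_n^*\xi_n}.
\]
By Eq.~(\ref{eq:modular}), the measure $\lambda\,d\nu_n(\lambda)$ is $B\mapsto\ip{1_B(\Delta_n)J_ny_n^*\xi_n}{J_nx_n\xi_n}$. The Cauchy--Schwarz inequality and $J_n\Delta_nJ_n=\Delta_n^{-1}$ then give
\begin{equation}\label{eq:variation}
|\nu_n|(B)\le\|1_B(\Delta_n)y_n\xi_n\|,\qquad
\int_B\lambda\,d|\nu_n|(\lambda)\le\|1_B(\Delta_n^{-1})y_n^*\xi_n\|.
\end{equation}
For $z\in\mathbb{S}$ we have $|\lambda^{-iz}|\le\max(1,\lambda)$. Hence
\[
F_n(z):=\int_{(0,\infty)}\lambda^{-iz}\,d\nu_n(\lambda),\qquad F(z):=\lim_{n\to\omega}F_n(z)
\]
are defined and bounded by $2$ on $\mathbb{S}$. For $t\in\mathbb{R}$, since $\Delta_n^{it}$ commutes with $J_n$,
\begin{align*}
F_n(t)&=\ip{y_n\xi_n}{\Delta_n^{it}x_n^*\xi_n}=\varphi_n(\sigma_t^{\varphi_n}(x_n)y_n),\\
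F_n(t+i)&=\ip{J_ny_n^*\xi_n}{J_n\Delta_n^{it}x_n\xi_n}=\varphi_n(y_n\sigma_t^{\varphi_n}(x_n)).
\end{align*}
Thus $F(t)=\varphi^{\omega}(\alpha_t(x)y)$ and $F(t+i)=\varphi^{\omega}(y\alpha_t(x))$.

We claim that $F$ is a uniform limit on $\mathbb{S}$ of entire functions. For $0<r<1$ and $z\in\mathbb{C}$, put
\[
F_{n,r}(z):=\int_{[r,1/r]}\lambda^{-iz}\,d\nu_n(\lambda),\qquad G_r(z):=\lim_{n\to\omega}F_{n,r}(z).
\]
The $F_{n,r}$ are entire, and $|F_{n,r}(z)|\le r^{-|z|}$ for all $n$. By Montel's theorem, $G_r$ is entire. Now use the first inequality of (\ref{eq:variation}) with $B=(0,r)$, and the second with $B=(1/r,\infty)$. This gives
\[
\sup_{z\in\mathbb{S}}|F(z)-G_r(z)|\le\lim_{n\to\omega}\Big(\|1_{(0,r)}(\Delta_n)y_n\xi_n\|+\|1_{(0,r)}(\Delta_n)y_n^*\xi_n\|\Big).
\]
Both $(y_n)_n$ and $(y_n^*)_n$ lie in $\Mo$, so by Proposition \ref{prop:tight} the right-hand side tends to $0$ as $r\to0$. This proves the claim. Hence $F$ is continuous on $\mathbb{S}$ and holomorphic in its interior.

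Finally, taking $x=y^*$, we obtain
\[
\|\alpha_t(y)-y\|_{\varphi^{\omega}}^2=2\operatorname{Re}\,(F(0)-F(t))\to0\qquad(t\to0).
\]
So $\alpha$ is pointwise strongly continuous, and Theorem \ref{thm:kms} gives $\alpha=\sigma^{\varphi^{\omega}}$.
\end{proof}

\subsection{An Example and a Consequence}
The link between small spectral values and small projections can already be seen in $2\times2$ matrices.

\begin{example}
Let $M_n=M_2(\mathbb{C})$, let $\varphi_n$ have density $\frac{1}{n+1}\operatorname{diag}(1,n)$, and let $x_n=e_{12}$. Then $\Delta_nx_n\xi_n=\frac1nx_n\xi_n$ and $\|x_n\xi_n\|\to1$. So Proposition \ref{prop:tight} does not extend to arbitrary bounded sequences. The projections $p_n=e_{11}$ show that $(x_n)_n$ is not a multiplier, since $\varphi_n(p_n)\to0$ while $p_nx_n=x_n$.
\end{example}

Some arguments in \cite[\S4.1]{AH} use, besides the theorem itself, an identity for modular operators that arises in its proof. This identity is easily recovered. Let $w$ be the isometry from the GNS space of $\varphi^{\omega}$ into the Hilbert space ultraproduct $(H_n)_{\omega}$ given by $w(x_n)^{\omega}\xi_{\varphi^{\omega}}=(x_n\xi_n)_{\omega}$.

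\begin{corollary}
For a bounded continuous function $g$ on $(0,\infty)$, let $T_g$ be the operator $(\eta_n)_{\omega}\mapsto(g(\Delta_n)\eta_n)_{\omega}$. Then $T_gw=w\,g(\Delta_{\varphi^{\omega}})$.
\end{corollary}

\begin{proof}
Let $x=(x_n)^{\omega}$, and let $\mu_n$ be the spectral measure of $\Delta_n$ at $x_n\xi_n$. By the Riesz representation theorem, there is a finite measure $\mu$ on $(0,\infty)$ such that $\int g\,d\mu=\lim_{n\to\omega}\int g\,d\mu_n$ for all compactly supported continuous $g$. Proposition \ref{prop:tight} and the bound $\mu_n((1/r,\infty))\le r\|x_n\|^2$ extend this equality to all bounded continuous $g$.

Take $g(\lambda)=\lambda^{it}$. By Theorem \ref{thm:main} and the uniqueness of Fourier transforms, $\mu$ is the spectral measure of $\Delta_{\varphi^{\omega}}$ at $x\xi_{\varphi^{\omega}}$. Polarization now gives $w^*T_gw=g(\Delta_{\varphi^{\omega}})$ for every bounded continuous $g$. Using this for $g$, $\bar g$ and $|g|^2$, we find that $X:=T_gw-w\,g(\Delta_{\varphi^{\omega}})$ satisfies $X^*X=0$.
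\end{proof}

\section{The Ocneanu Ultraproduct Is a W$^*$-Algebra}\label{sec:wstar}
The following is the usual completeness argument. From \S\ref{sec:main} it uses only Lemma \ref{lem:uniform}.

\begin{proof}[Proof of Proposition \ref{prop:wstar}]
Write $\psi:=\varphi^{\omega}$. If $x=(x_n)^{\omega}$ and $\psi(x^*x)=0$, then $(|x_n|)_n\in\Io$, so $|x|=0$. Thus $\psi$ is faithful, and so is its GNS representation $\pi$.

\medskip\noindent
\textbf{Step 1.} $\Ball(M^{\omega})$ is complete for $\|\cdot\|_{\psi}^{\sharp}$.

It suffices to find a limit for a sequence of contractions $x^k$ with $\|x^{k+1}-x^k\|_{\psi}^{\sharp}<2^{-k}$. Lift each $x^k$ to a contraction $(x_n^k)_n\in\Mo$. Successively for $k=1,2,\dots$, replace $x_n^{k+1}$ by $x_n^k$ at those $n$ for which $\|x_n^{k+1}-x_n^k\|_{\varphi_n}^{\sharp}\ge2^{-k}$. The set of such $n$ is not in $\omega$, so the lift changes only by an element of $\Io$. For each $n$, the sequence $(x_n^k)_k$ now converges to some $x_n\in\Ball(M_n)$, and
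\[
\|x_n-x_n^k\|_{\varphi_n}^{\sharp}\le2^{1-k},\qquad n,k\in\mathbb{N}.
\]
Let $(a_n)_n\in\Ball(\Io)$. For every $k$,
\[
\lim_{n\to\omega}\|a_nx_n\|_{\varphi_n}\le2^{1-k}+\lim_{n\to\omega}\|a_nx_n^k\|_{\varphi_n}=2^{1-k}.
\]
So $\|a_nx_n\|_{\varphi_n}\to0$ along $\omega$, and likewise $\|a_n^*x_n^*\|_{\varphi_n}\to0$. Moreover, $\|x_na_n\|_{\varphi_n}$ and $\|x_n^*a_n^*\|_{\varphi_n}$ are at most $\|a_n\|_{\varphi_n}^{\sharp}$. Hence $(x_n)_n\in\Mo$, and $(x_n)^{\omega}$ is the required limit.

\medskip\noindent
\textbf{Step 2.} $\pi(M^{\omega})''=\pi(M^{\omega})$.

Let $T\in\Ball(\pi(M^{\omega})'')$. By Kaplansky's density theorem, there is a net $(b_j)_j$ in $\Ball(M^{\omega})$ with $\pi(b_j)\to T$ in the strong$^*$ topology. This net is Cauchy for $\|\cdot\|_{\psi}^{\sharp}$, so by Step 1 it has a limit $b\in\Ball(M^{\omega})$. For each $x\in M^{\omega}$, Lemma \ref{lem:uniform} applied to contractive lifts of $(b_j-b)/2$ shows that $\|(b_j-b)x\|_{\psi}\to0$. Thus $T$ and $\pi(b)$ agree on a dense subspace, and $T=\pi(b)$.

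Therefore $\pi(M^{\omega})$ is a von Neumann algebra. The state $\psi$ is a vector state on it, and so is normal.
\end{proof}

\end{document}
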